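\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openprob}[theorem]{Open Problem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{general}{General Assumption}

\newcommand{\Oh}{\mathcal O}
\newcommand{\sU}{\mathcal U}
\newcommand{\sN}{\mathcal N}
\newcommand{\sL}{\mathcal L}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fS}{\mathfrak S}
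\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\numberwithin{equation}{section}

\begin{document}

\title{On Rigid Manifolds with a Given Canonical Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimura showed that an infinitesimally rigid projective manifold is defined over a number field. We prove a converse for the bases of Iitaka fibrations: a projective manifold $B$ is defined over a number field if and only if it is isomorphic to the canonical model of an infinitesimally rigid projective manifold $X$ with semiample canonical bundle. The dimension of $X$ can be chosen to depend only on that of $B$. If $B$ is a curve, every dimension $n\geq 3$ is possible, with Calabi--Yau fibres. In particular, for each $n\geq 3$ there are infinitely many simply connected, minimal, rigid $n$-folds of Kodaira dimension $1$.
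\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, a complex projective manifold $X$ is called \emph{rigid} if $H^1(X,\Theta_X)=0$, and \emph{minimal} if $K_X$ is nef. Bauer and Catanese \cite{BC18} began to compare rigidity with the Kodaira dimension $\kappa$. They proved that a rigid surface with $\kappa\geq 0$ is minimal and of general type, whereas in dimension $n\geq 3$ every value $\kappa\neq 1$ is attained by a rigid manifold.

Examples with $\kappa=1$ were found by Bauer and Gleissner \cite{BG20}. With a classification in view, Bauer, Gleissner and Kotonski \cite{BGK22} then studied the quotients $(E^{n-1}\times C)/G$ from which these examples arise. They showed that the quotient by a rigid diagonal action, faithful on each factor, is always singular. The rigid resolutions which they construct are not minimal.

Any classification of rigid manifolds of a given Kodaira dimension has to say which varieties occur as the base of the Iitaka fibration, that is, as the \emph{canonical model}
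\[
X_{can}:=\Proj\bigoplus_{m\geq 0}H^0(X,mK_X).
\]

\begin{question}
Which projective manifolds are canonical models of rigid minimal manifolds?
\end{question}

One restriction is classical. By a theorem of Shimura \cite[Theorem~1]{Sh68}, a rigid projective manifold can be defined over a number field (see \cite{Pe17} for a survey), and then so can its canonical model. Our main result says that there is no other restriction.

\begin{theoremA}
For every $k\geq 1$ there is an integer $n_k$ such that, for every $n\geq n_k$ and every projective manifold $B$ of dimension $k$, the following are equivalent:
\begin{enumerate}
\item $B$ can be defined over a number field.
\item There is a rigid projective manifold $X$ of dimension $n$ such that $K_X$ is semiample and $X_{can}\simeq B$.
\end{enumerate}
\end{theoremA}

The manifold $B$ is recovered up to isomorphism, and not only birationally. Thus, for $n\geq n_k$, a classification of the rigid minimal $n$-folds of Kodaira dimension $k$ would include a list of all smooth projective $k$-folds over $\Qb$.

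In Kodaira dimension one we can take $n_1=3$. This is optimal by the theorem of Bauer and Catanese. Here we also control the fibres and the fundamental group.

\begin{theoremB}
Let $C$ be a smooth projective curve defined over a number field, and let $n\geq 3$. Then there are infinitely many rigid projective manifolds $X$ of dimension $n$ with a fibration $g\colon X\to C$ such that:
\begin{enumerate}
\item $K_X$ is the pullback of an ample line bundle on $C$.
\item The general fibre of $g$ is a simply connected Calabi--Yau manifold.
\item $g$ induces an isomorphism $\pi_1(X)\simeq\pi_1(C)$.
\end{enumerate}
For $C=\PP^1$, these are simply connected, minimal, rigid manifolds of Kodaira dimension $1$.
\end{theoremB}

Theorem A is an analogue, in all dimensions, of Belyi's theorem \cite{Be79} that a curve is defined over a number field exactly when it covers $\PP^1$ with at most three branch points. The closest earlier result is due to Paranjape \cite{Pa02}, who presents a surface over $\Qb$ as a cover of $\PP^2$ branched inside a divisor which is rigid in a geometric sense. Criteria using Lefschetz pencils were given for surfaces in \cite{GD08} and for complete intersections of general type in \cite{Ja17}. In those results the rigid object is a divisor or a map, whereas here it is a single compact manifold.

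The proof of Theorem A has three steps. First, we map $B$ to a space of binary forms. Ordering the roots gives a Galois cover $B'\to B$ with a morphism to a power of $\PP^1$. This morphism has no deformations once its image is required to contain sufficiently many given points. Second, we fix the coordinates of these points by two rational functions on $\PP^1$, one of which is a Belyi map, and we record these functions as cross-ratios in the fibres of a fibration. The multiplicities are chosen so that every blow-up is crepant for a boundary with coefficients $\frac12$. Third, we pass to a Kummer cover and make its rigid group action free by adding a rigid factor of Kodaira dimension $0$.

Several ingredients are taken from earlier work. Kummer covers of rigid configurations go back to Hirzebruch \cite{Hi83}. Abelian covers \cite{Par91} were used to transfer deformation problems and Galois actions from marked points to manifolds in \cite{Va06} and \cite{EV07}. The fibres in Theorem~B are the Kummer-type manifolds of Cynk and Hulek \cite{CH07}. Related fibrations with Calabi--Yau total space are studied in \cite{Sc88}, \cite{CH07}, \cite{KK09} and \cite{DHNT15}.

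In Section~\ref{sec:free} we explain how to pass from rigid pairs to rigid actions, and from rigid actions to rigid manifolds. Section~\ref{sec:four} describes the fibration attached to a collection of rational functions, and Section~\ref{sec:belyi} provides the Belyi maps we need. Theorem B is proved in Section~\ref{sec:curves} and Theorem A in Section~\ref{sec:higher}. The fibration of Section~\ref{sec:four} is constructed in Section~\ref{sec:proof}, using an explicit toric resolution.

\section{Rigid Actions and Free Quotients}\label{sec:free}

All manifolds are connected and projective over $\CC$. An \emph{snc pair} $(Z,D)$ consists of a manifold and a reduced divisor with simple normal crossings. We write $\Theta_Z(-\log D)$ for the dual of $\Omega^1_Z(\log D)$, and $\ZZ_m$ for the cyclic group of order $m$. As in \cite{BGK22}, an action of a finite group $\Gamma$ on a manifold $Y$ is called \emph{rigid} if $H^1(Y,\Theta_Y)^\Gamma=0$.

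\begin{definition}
Let $(W,D)$ be an snc pair and $\sU$ a group of invertible regular functions on $W\setminus D$. A rational function is \emph{$\sU$-good} at $w\in W$ if it is the product of an element of $\sU$, a square in $\CC(W)^*$ and a unit of $\Oh_{W,w}$. We say that $\sU$ \emph{detects} $D$ if, for every $w$, the local equations of the components of $D$ through $w$ are $\sU$-good at $w$.
\end{definition}

The functions which are $\sU$-good at a given point form a group. The next lemma is a standard fact on abelian covers, cf.\ \cite{Par91}.

\begin{lemma}\label{le:kummer}
Let $(W,D)$ be an snc pair with a faithful action of a finite group $G$. Let $\sU$ be a $G$-stable group which detects $D$ and is generated by $s$ elements. Then there are a manifold $Y$, a finite group $\Gamma$ of order at most $2^s|G|$ acting on $Y$, and a normal subgroup $N$ with $Y/N=W$ and $\Gamma/N=G$, such that
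\[
K_Y\sim_\QQ\pi^*(K_W+\tfrac12D)\qquad\text{and}\qquad H^1(Y,\Theta_Y)^N\simeq H^1(W,\Theta_W(-\log D)),
\]
where $\pi\colon Y\to W$ is the quotient map.
\end{lemma}

\begin{proof}
Let $Y$ be the normalization of $W$ in the field obtained by adjoining the square roots of all elements of $\sU$. Its Galois group $N$ has exponent at most $2$ and order at most $2^s$. Since $\sU$ is $G$-stable, $\CC(Y)$ is also Galois over $\CC(W)^G$. Let $\Gamma$ be the Galois group.

The cover is \'etale outside $D$. Suppose that $D=\{t_1\cdots t_m=0\}$ near $w$. A loop around $t_l=0$ multiplies $\sqrt v$, for $v\in\sU$, by $(-1)^a$, where $a$ is the order of $v$ along $t_l=0$. As $\sU$ detects $D$, the local monodromy $\ZZ_2^m\to N$ is injective. Hence $Y$ is locally given by $s_l^2=t_l$, $l=1,\ldots,m$. So $Y$ is smooth, $K_Y$ is as stated, and $(\pi_*\Theta_Y)^N=\Theta_W(-\log D)$.
\end{proof}

The action in the lemma has fixed points. We remove them with an auxiliary factor. Its construction combines rigid torus quotients, of which examples appear in \cite{BC18}, with the induction of group actions familiar from the theory of flat manifolds.

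\begin{proposition}\label{pr:F}
For every finite group $\Gamma$ there is an integer $d(\Gamma)$ such that, in every dimension $d\geq d(\Gamma)$, the group $\Gamma$ acts freely on a manifold $F$ which satisfies
\begin{equation}\label{eq:F}
K_F\sim_\QQ0,\qquad H^0(F,\Theta_F)=H^1(F,\Theta_F)=H^1(F,\Oh_F)=0.
\end{equation}
\end{proposition}

\begin{proof}
We first construct, for each prime $p$, a manifold $F_p$ with \eqref{eq:F} and a free action of $\ZZ_p$. We start from an abelian variety $J$ with two commuting automorphisms $\rho,\sigma$ of order $m$.
\begin{itemize}
\item If $p$ is odd, let $m=p$ and $\Phi=\{1,\ldots,\frac{p-1}2\}$. Let $J=\CC^\Phi/\ZZ[\zeta_p]$ be the abelian variety of CM type $\Phi$. Let $\rho$ be the multiplication by $\zeta_p$ and $\sigma$ the translation by $(1-\zeta_p)^{-1}$.
\item If $p=2$, let $m=4$, $\Phi=\{1\}$ and $J=(\CC/\ZZ[i])^2$. Let $\rho$ be the multiplication by $i$ and $\sigma(x,y)=(y,x+\frac{1+i}2)$.
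\end{itemize}
In both cases $\Phi\subset\ZZ_m$ consists of units, $\Phi\cap-\Phi=\emptyset$, and $\sigma^{m/p}$ is a translation of order $p$.

Let $\Gamma_1=\ZZ_m^3$, with basis $e_1,e_2,e_3$, and $\Gamma_0=\langle e_1,e_2\rangle$. For each subgroup $\langle h\rangle\leq\Gamma_1$ of order $p$, choose homomorphisms $\chi,\lambda\colon\Gamma_1\to\ZZ_m$ such that $\chi(h)=0$, $\lambda(h)\neq0$, and $\chi(e_1)$ or $\chi(e_2)$ is a unit. Such a $\chi$ exists: modulo $p$, the condition $\chi(h)=0$ defines a plane, while $\chi(e_1)=\chi(e_2)=0$ defines a line. Put $e=e_1$ if $\chi(e_1)$ is a unit, and $e=e_2$ otherwise. After scaling $\chi$ and subtracting a multiple of $\chi$ from $\lambda$, we have $\chi(e)=1$ and $\lambda(e)=0$. Let $\gamma\in\Gamma_1$ act on a copy of $J$ by $\rho^{\chi(\gamma)}\sigma^{\lambda(\gamma)}$. Then $h$ acts on this copy by a non-zero translation. Hence $\Gamma_1$ acts freely on the product $T$ of these $p^2+p+1$ copies of $J$.

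View the characters of $\Gamma_0$ on $V=H^0(T,\Theta_T)$ as homomorphisms $\theta\colon\Gamma_0\to\ZZ_m$. They have the form $a\chi$ with $a\in\Phi$ if $p$ is odd, and $\chi$ or $\chi+2\lambda$ if $p=2$. So either $\theta(e_1)\in\Phi$, or $\theta(e_1)$ is not a unit and $\theta(e_2)\in\Phi$. No such character is zero, and no sum of two of them is zero. As representations of $\Gamma_0$, we have $H^1(T,\Oh_T)\simeq V$ and $H^1(T,\Theta_T)\simeq V\otimes V$. Therefore $F_p:=T/\Gamma_0$ satisfies \eqref{eq:F}, and $\ZZ_p\leq\Gamma_1/\Gamma_0$ acts freely on it.

By K\"unneth's formula, \eqref{eq:F} is preserved by products. For a subgroup $Q\leq\Gamma$ of prime order $p$, the $Q$-equivariant maps $\Gamma\to F_p$ form a power of $F_p$ on which $\Gamma$ acts by right translation. Evaluation at $1$ shows that $Q$ acts freely on it. Thus $\Gamma$ acts freely on the product of these manifolds over all $Q$. Finally, $\dim F_3=13$ and $\dim F_2=14$ are coprime. Adding copies of them with trivial action, we reach all large dimensions.
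\end{proof}

\begin{corollary}\label{co:free}
If $\Gamma$ acts rigidly on $Y$ and $F$ is as in Proposition~\ref{pr:F}, then $(Y\times F)/\Gamma$ is a rigid manifold.
\end{corollary}

\begin{proof}
The diagonal action is free, and $H^1(\Theta_{Y\times F})=H^1(\Theta_Y)$ by \eqref{eq:F} and K\"unneth's formula.
\end{proof}

\section{Families of Four Points on the Line}\label{sec:four}

Put $\Delta=\{0,1,\infty\}\subset\PP^1$, so that $\Theta_{\PP^1}(-\Delta)\simeq\Oh(-1)$. A function $u$ on a manifold defines a family of lines with four marked points $0,1,\infty,u$. We need a good model for a fibre product of such families.

\begin{general}
Let $(Z,D)$ be an snc pair, $I$ a set with $r$ elements, and $u_\alpha\colon Z\to\PP^1$, $\alpha\in I$, non-constant morphisms with $u_\alpha^{-1}(\Delta)\subset D$. Let $G$ be a finite group which acts on $(Z,D)$ and on $I$, with $u_{g\alpha}\circ g=u_\alpha$. We assume that $D=D^{(1)}+D^{(2)}$ with $G$-stable summands, such that for each $\alpha$ the components of $u_\alpha^{-1}(\Delta)$ in the same summand are pairwise disjoint.
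\end{general}

We write $H_\alpha=u_\alpha^*\Oh(1)$ and consider the logarithmic differential
\[
\delta=(du_\alpha)_\alpha\colon\Theta_Z(-\log D)\longrightarrow\bigoplus_{\alpha\in I}u_\alpha^*\Theta_{\PP^1}(-\Delta).
\]
Let $x_\alpha$ be the coordinates on $(\PP^1)^I$. For a birational morphism $W\to Z\times(\PP^1)^I$, let $f\colon W\to Z$ be the projection, and let $\Sigma_\alpha\subset W$ be the strict transform of the sum of the four divisors $x_\alpha=0,1,\infty,u_\alpha$. Put $\Sigma=\sum_\alpha\Sigma_\alpha$ and $D_W=f^*D+\Sigma$.

\begin{theorem}\label{th:W}
There are a manifold $W$ with a $G$-action and an equivariant birational morphism $W\to Z\times(\PP^1)^I$, which is an isomorphism over $Z\setminus D$, with the following properties:
\begin{enumerate}
\item $(W,D_W)$ is an snc pair, each $\Sigma_\alpha$ is smooth, and $2K_{W/Z}+\Sigma\sim\sum_\alpha f^*H_\alpha$.
\item If $\delta$ is injective, then $H^1(W,\Theta_W(-\log D_W))\simeq H^0(Z,\coker\delta)$.
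\item If $r\geq2$, then $H^1(W,\Theta_W(-\log D_W)\otimes\omega_{W/Z}\otimes f^*N)=0$ for all line bundles $N$ on $Z$.
\item If $\sU$ detects $D$, then the group generated by $\sU$ and the functions $x_\alpha$, $x_\alpha-1$, $x_\alpha-u_\alpha$ detects $D_W$.
\item Suppose that $Z$ is a curve and $u_\alpha(z)\in\Delta$ for all $\alpha$. Then each component $V$ of $f^{-1}(z)$ has a birational morphism to $(\PP^1)^I$ such that each $\Sigma_\alpha|_V$ is either zero or the pullback of two distinct points of the factor with index $\alpha$.
\end{enumerate}
\end{theorem}

By (2), the first order deformations of $(W,D_W)$ are those of $(Z,D)$ together with the maps $u_\alpha$, keeping their orders of contact with $\Delta$. The proof of the theorem is independent of the next three sections and is given in Section~\ref{sec:proof}.

\section{Belyi Maps with Prescribed Support}\label{sec:belyi}

A \emph{Belyi map} is a non-constant morphism $\beta\colon C\to\PP^1$ from a curve which is unramified outside $\Delta$. Equivalently,
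\begin{equation}\label{eq:belyi}
d\beta\colon\Theta_C(-S)\longrightarrow\beta^*\Theta_{\PP^1}(-\Delta),\qquad S=\beta^{-1}(\Delta)_{red},
\end{equation}
is an isomorphism. Every finite subset of $\PP^1(\Qb)$ lies in such a set $S$. In Section~\ref{sec:higher} we must know where the additional points are, and we shall confine them to a small disc. For this we follow Belyi's algorithm \cite{Be79} and keep track of absolute values. A different way of controlling $S$ is developed in \cite{Mo04}.

\begin{lemma}\label{le:size}
For every $N$ there is a constant $c_N$ with the following property. Let $\rho>0$ be rational, and let $R\subset\Qb$ be a non-empty $\Gal(\Qb/\QQ)$-stable set of at most $N$ numbers of absolute value at most $\rho$. Then there is a polynomial Belyi map $\beta$ with
\[
R\subset\beta^{-1}(\{0,1\})\subset\{|z|\leq c_N\rho\}.
\]
\end{lemma}

\begin{proof}
After scaling, $\rho=1$. In this proof, ``bounded'' means bounded in terms of $N$. Let $d=|R|$ and define
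\[
f_1=\prod_{s\in R}(z-s),\qquad f_{j+1}=\prod_{f_j'(c)=0}\big(z-f_j(c)\big)\quad(1\leq j<d),
\]
where the roots $c$ are counted with multiplicity. Each $f_j$ is monic of degree $d-j+1$, with bounded rational coefficients. So $f=f_d\circ\cdots\circ f_1$ is monic with bounded degree and coefficients. Since $f_1$ vanishes on $R$, and $f_{j+1}$ on the finite critical values of $f_j$, the set $f(R)$ and the finite critical values of $f$ consist of bounded rational numbers. Let $R'$ be the set of these numbers together with $0$ and $1$. Let $a$ be the affine map which sends $\min R'$ to $0$ and $\max R'$ to $1$. Then $a^{-1}$ has bounded coefficients.

For integers $p,q\geq1$, the polynomial
\[
b_{p,q}(z)=\frac{(p+q)^{p+q}}{p^pq^q}\,z^p(1-z)^q
\]
is a Belyi map. It maps $[0,1]\cap\QQ$ into itself, and it maps $0$, $1$ and $\frac p{p+q}$ into $\{0,1\}$. Hence some composition $b$ of such polynomials, possibly the empty one, maps $a(R')$ into $\{0,1\}$. Then $\beta=b\circ a\circ f$ is a Belyi map with $\beta(R)\subset\{0,1\}$. If $|z|\geq2$, then $|b_{p,q}(z)|\geq2$. Thus $b^{-1}(\{0,1\})$ lies in the disc $|z|<2$, whose preimage under $a\circ f$ is bounded.
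\end{proof}

\begin{proposition}\label{pr:two}
Let $S_1\subset\PP^1(\Qb)$ consist of $0$, $\infty$ and $m\geq1$ further points. Let $U\subset\CC$ be an open disc around $0$ containing no other point of $S_1$. Then there are non-constant morphisms $\beta_1,\beta_2\colon\PP^1\to\PP^1$ such that the set $S=\beta_1^{-1}(\Delta)\cup\beta_2^{-1}(\Delta)$ satisfies $S_1\subset S\subset S_1\cup U$, and $(d\beta_1,d\beta_2)$ fits into an exact sequence
\begin{equation}\label{eq:two}
0\to\Theta_{\PP^1}(-S)\to\beta_1^*\Theta_{\PP^1}(-\Delta)\oplus\beta_2^*\Theta_{\PP^1}(-\Delta)\to\Oh(-1)\to0.
\end{equation}
\end{proposition}

\begin{proof}
Let $S_*=S_1\setminus\{0,\infty\}$ and $h(z)=\prod_{s\in S_*}(z-s)$. For rational $\varepsilon>0$ put
\[
\beta_1(z)=\varepsilon\,h(z)/z^{m+1}.
\]
This function has degree $m+1$, and its zeros and poles are the points of $S_1$. Let $R$ consist of $0$ and the roots of all Galois conjugates of $z^{m+1}-\varepsilon h(z)$. Then $R$ contains $\beta_1^{-1}(1)$, its cardinality is bounded independently of $\varepsilon$, and its elements tend to $0$ with $\varepsilon$. For small $\varepsilon$, Lemma~\ref{le:size} gives a polynomial Belyi map $\beta_2$ such that $S_2=\beta_2^{-1}(\Delta)$ satisfies
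\[
R\cup\{\infty\}\subset S_2\subset U\cup\{\infty\}.
\]
So $S$ is the disjoint union of $S_2$ and $S_*$, and $S_1\subset S\subset S_1\cup U$.

As a map from $\Theta_{\PP^1}(-S)$, the differential $d\beta_2$ has no zero outside $S_*$, by \eqref{eq:belyi}. The differential $d\beta_1$ has no zero on $S_*$, because $\beta_1$ has simple zeros there. Hence the cokernel of $(d\beta_1,d\beta_2)$ is a line bundle. By \eqref{eq:belyi} we have $|S_2|=\deg\beta_2+2$, so the degree of the cokernel is
\[
-(m+1)-\deg\beta_2-2+(\deg\beta_2+2+m)=-1.\qedhere
\]
\end{proof}

\section{The case $k=1$}\label{sec:curves}

This section contains the proof of Theorem B. Let $C$ be a curve over $\Qb$, let $n\geq3$, and put $r=n-1$. By \cite{Be79} there is a Belyi map $\beta_0\colon C\to\PP^1$. For an integer $e\geq2$, the power $\beta=\beta_0^{2e}$ is again a Belyi map, and $\beta^*\Oh(1)=2H$ for $H=\beta_0^*\Oh(e)$. We construct a smooth minimal model of the variety
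\[
w^2=\prod_{\alpha=1}^rx_\alpha(x_\alpha-1)\big(x_\alpha-\beta(z)\big),\qquad z\in C.
\]

Apply Theorem~\ref{th:W} with $Z=C$, $D=\beta^{-1}(\Delta)_{red}$, $u_1=\ldots=u_r=\beta$ and trivial $G$. By part (1), the line bundle $\sL=rf^*H-K_{W/C}$ satisfies $2\sL\sim\Sigma$.

Two components of $\Sigma$ which meet belong to different divisors $\Sigma_\alpha$. Since $D_W$ has normal crossings, their intersection has no component in $f^*D$. It is therefore irreducible and birational over $C$ to $C\times\PP^{r-2}$. Blow up these intersections one after the other, taking strict transforms at each step. We obtain $b\colon\widetilde W\to W$. Every centre is a stratum of codimension two of the reduced total transform of $D_W$, and the current strict transform of $\Sigma$ has multiplicity two along it. Hence the final strict transform $\widetilde\Sigma$ is smooth, and
\[
\widetilde\Sigma\sim2\widetilde\sL,\qquad\widetilde\sL:=b^*\sL-K_{\widetilde W/W}.
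\]
Let $X\to\widetilde W$ be the associated double cover, and let $h\colon X\to W$ and $g\colon X\to C$ be the induced maps. Then $X$ is a manifold, $D_X=h^{-1}(D_W)_{red}$ has simple normal crossings, and
\begin{equation}\label{eq:KX}
K_X=h^*(K_W+\sL)=g^*A,\qquad A:=K_C+rH.
\end{equation}

\begin{lemma}\label{le:log}
We have $H^1(X,\Theta_X(-\log D_X))=0$.
\end{lemma}

\begin{proof}
Logarithmic tangent bundles pull back under blow-ups of strata and under double covers branched along boundary components. Thus $\Theta_X(-\log D_X)=h^*\Theta_W(-\log D_W)$. Since $Rb_*\omega_{\widetilde W/W}=\Oh_W$, we have $Rh_*\Oh_X=\Oh_W\oplus\sL^{-1}$. So the group in question is
\[
H^1\big(W,\Theta_W(-\log D_W)\big)\oplus H^1\big(W,\Theta_W(-\log D_W)\otimes\sL^{-1}\big).
\]
The second summand vanishes by Theorem~\ref{th:W}(3). By \eqref{eq:belyi}, every component of $\delta$ is an isomorphism, so $\coker\delta\simeq\beta^*\Oh(-1)^{\oplus(r-1)}$. The first summand therefore vanishes by Theorem~\ref{th:W}(2).
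\end{proof}

\begin{lemma}\label{le:normal}
Every component $V$ of $D_X$ satisfies $H^1(V,N_{V/X})=0$.
\end{lemma}

\begin{proof}
By adjunction, \eqref{eq:KX} and Serre duality, this group is dual to $H^{n-2}(V,g^*A)$.

Suppose that $V$ lies in a fibre of $g$. By Theorem~\ref{th:W}(5), it is birational to a component of a double cover $w^2=\prod_{\alpha\in I'}\xi_\alpha$ of $(\PP^1)^r$, for suitable coordinates $\xi_\alpha$ and a subset $I'\subset\{1,\ldots,r\}$. Whether or not $I'$ is empty, $V$ is rational. As $n\geq3$, we get $H^{n-2}(V,\Oh_V)=0$.

Suppose that $V$ dominates $C$. We claim that $V$ is birational over $C$ to $C\times\PP^{n-2}$. This is clear if $V$ lies over a component of $\widetilde\Sigma$. Otherwise, $V$ lies over the intersection of two components of $\Sigma$. Over the generic point of this intersection, $X$ is the blow-up of the singularity $w^2=xx'$. There $V$ is the conic $w^2=xx'$, which has a rational point. This proves the claim. By birational invariance, $H^{n-2}(V,g^*A)\simeq H^{n-2}(C,A)$. This group vanishes, since $n\geq3$ and $\deg A>\deg K_C$.
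\end{proof}

\begin{proof}[Proof of Theorem B]
The two lemmas and the exact sequence
\[
0\to\Theta_X(-\log D_X)\to\Theta_X\to\bigoplus_VN_{V/X}\to0
\]
show that $X$ is rigid. The bundle $A$ is ample, because $r\deg H\geq4$. Moreover, $p_g(X)=h^0(C,A)$ tends to infinity with $e$, so we obtain infinitely many manifolds.

For $z\notin D$, let $E$ be the elliptic curve $y^2=x(x-1)(x-\beta(z))$. The fibre $X_z$ is smooth with trivial canonical bundle. It is a resolution of the quotient of $E^r$ by the group of sign changes in an even number of factors, cf.\ \cite{CH07}. This group has no invariant holomorphic $q$-forms for $0<q<r$. The group of all its lifts to $\CC^r$ is generated by elements with fixed points, namely the sign changes in two factors composed with lattice translations in these two factors. So the quotient is simply connected by \cite{Ar68}. Resolving quotient singularities does not change the fundamental group \cite[Theorem~7.8]{Ko93}. This proves (2).

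Finally, all fibres of $g$ are reduced. Hence $\pi_1(X_z)\to\pi_1(X)\to\pi_1(C)\to1$ is exact by \cite[Lemma~1.5]{No83}, and (3) follows.
\end{proof}

\section{The case $k\geq2$}\label{sec:higher}

Let $B$ be a manifold of dimension $k\geq2$ over $\Qb$, and put
\[
M=2k-1.
\]
This value is chosen to make the blow-up in \eqref{eq:crepant} crepant. All general choices below are made in dense Zariski open sets, and we make them over $\Qb$.

We regard $\PP^M=(\PP^1)^M/\fS_M$ as the space of binary forms of degree $M$. For a finite set $S\subset\PP^1$, an \emph{$S$-flat} is a non-empty subvariety of $(\PP^1)^M$ defined by equations of the form $y_i=y_j$ and $y_i=c$ with $c\in S$. It is described by a partition of the indices into blocks, together with distinct values in $S$ for some of the blocks.

\begin{lemma}\label{le:cover}
There is a finite morphism $\varphi\colon B\to\PP^M$ such that $B'=B\times_{\PP^M}(\PP^1)^M$ and its projection $\psi=(y_1,\ldots,y_M)\colon B'\to(\PP^1)^M$ have the following properties:
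\begin{enumerate}
\item $B'$ is smooth and connected, and $\psi$ is transverse to all $\emptyset$-flats.
\item $\psi$ is an immersion outside a finite set.
\item For general $b\in B$ and every $\tilde b\neq b$, the forms $\varphi(b)$ and $\varphi(\tilde b)$ have at most $k$ distinct common roots.
\item Any $l\leq k$ of the $y_i$ define a dominant map $B'\to(\PP^1)^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $B$ in a projective space of dimension at least $2k+1$, and project from a general linear subspace of codimension $2k$. The total space of the embedded tangent spaces of $B$ has dimension $2k$, and that of the secant lines has dimension $2k+1$. So the projection $\varphi$ is an immersion outside a finite set, and the pairs $b\neq\tilde b$ with $\varphi(b)=\varphi(\tilde b)$ form a set of dimension at most $1\leq k-1$. In particular, (2) holds.

Now compose $\varphi$ with a general element of $\PGL(M+1)$. By Kleiman's transversality theorem \cite{Kl74}, for each $\emptyset$-flat $\Lambda$ the scheme $B\times_{\PP^M}\Lambda$ is empty or smooth of the expected dimension. This includes $\Lambda=(\PP^1)^M$. The finite map $B\times(\PP^1)^M\to\PP^M\times\PP^M$ has image of dimension greater than $M$, so the preimage $B'$ of the diagonal is connected by \cite{FH79}. This proves (1).

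The group $\PGL(M+1)$ acts transitively on the pairs of distinct points of $\PP^M$. The pairs with at least $k+1$ distinct common roots have codimension at least $k+1$. By Kleiman's theorem again, their preimage in $B\times B$ has dimension at most $k-1$. Together with the first paragraph, this gives (3).

The forms with $l\leq k$ given distinct roots make up a linear subspace of codimension $l$, which meets $\varphi(B)$. This gives (4).
\end{proof}

The group $\fS_M$ acts faithfully on $B'$, with quotient $B$. Consider the normal sheaf
\[
\sN=\coker\big(\Theta_{B'}\to\psi^*\Theta_{(\PP^1)^M}\big).
\]
On a manifold, a map of vector bundles which is injective on the fibres outside a subset of codimension at least two has a torsion-free cokernel. Hence $\sN$ is torsion-free.

\begin{lemma}\label{le:points}
There are an arbitrarily large finite set $S_1\subset\PP^1(\Qb)$ and a finite $\fS_M$-stable set $P\subset B'$ such that:
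\begin{enumerate}
\item For $p\in P$, all $y_i(p)$ lie in $S_1$, and any $k$ of the differentials $dy_i(p)$ are independent.
\item Outside $P$, the map $\psi$ is transverse to all $S_1$-flats.
\item No non-zero section of $\sN$ vanishes at all points of $P$.
\item At least two points of $S_1$ are not of the form $y_i(p)$ with $p\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (1) and (2) hold for $S_1=P=\emptyset$. Suppose that they hold for some $S_1$ and $P$. Let $p\in B'$ be general, and let $R=\{y_1(p),\ldots,y_M(p)\}$, a set of $M$ points outside $S_1$. We claim that (1) and (2) hold for $S_1\cup R$ and $P\cup\fS_M\,p$.

Condition (1) follows from Lemma~\ref{le:cover}(4). For (2), let $\Lambda'$ be an $(S_1\cup R)$-flat in which $l\geq1$ blocks have values in $R$. Forgetting these $l$ values gives an $S_1$-flat $\Lambda\supset\Lambda'$. If $l>k$, then $\psi^{-1}(\Lambda')\subset\fS_M\,p$ by Lemma~\ref{le:cover}(3), and there is nothing to prove. Let $l\leq k$. The $l$ blocks define a morphism
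\[
\psi^{-1}(\Lambda)\setminus P\longrightarrow(\PP^1)^l
\]
with smooth source, and its regular values contain a dense open set. There are only finitely many such morphisms, and they do not depend on $p$. By Lemma~\ref{le:cover}(4), any $l$ distinct coordinates of the general point $p$ form a regular value of each of them. As $\psi$ is transverse to $\Lambda$ outside $P$, it is then also transverse to $\Lambda'$. The claim is proved.

Since $\sN$ is torsion-free, a non-zero section does not vanish at a general point. So (3) holds after finitely many such steps. Finally, the argument with $l=1$ shows that we may add a general point of $\PP^1$ to $S_1$ without changing $P$. Repeating this gives (4) and makes $S_1$ as large as we wish.
\end{proof}

Since $\psi$ is finite, we can choose $S_1$ so large that $|S_1|\geq3$ and
\begin{equation}\label{eq:ample}
K_{B'}+\tfrac12|S_1|\sum_iy_i^*\Oh(1)\quad\text{is ample}.
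\end{equation}
We choose the coordinate $z$ on $\PP^1$, over $\Qb$, so that two points as in (4) are $0$ and $\infty$.

\begin{lemma}\label{le:disc}
For every sufficiently small open disc $U$ around $0$ and every $x\in B'\setminus P$, the differentials $dy_i(x)$ with $y_i(x)\in S_1\cup U$ are linearly independent.
\end{lemma}

\begin{proof}
With $S_1$ in place of $S_1\cup U$, this is part of Lemma~\ref{le:points}(2). Suppose that the assertion fails for discs $U_\nu$ shrinking to $0$, at points $x_\nu\notin P$. Passing to a subsequence, we may assume that $x_\nu$ converges to a point $x$, and that $J=\{i\mid y_i(x_\nu)\in S_1\cup U_\nu\}$ does not depend on $\nu$. Then $y_i(x)\in S_1$ for $i\in J$, and these $dy_i(x)$ are dependent. Hence $x\in P$, so no $y_i(x)$ is $0$. For large $\nu$ it follows that $y_i(x_\nu)\in S_1$ for all $i\in J$. This contradicts Lemma~\ref{le:points}(2) at $x_\nu$.
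\end{proof}

Fix such a disc $U$, and let $\beta_1$, $\beta_2$ and $S$ be given by Proposition~\ref{pr:two}. Put $D'=\sum_iy_i^*(S)$. Let $\epsilon\colon Z\to B'$ be the blow-up of $P$, with exceptional divisor $E$, and let $D$ be the sum of $E$ and the strict transform of $D'$. We keep the notation $y_i$ for the induced maps on $Z$, and put
\[
u_{i,a}=\beta_a\circ y_i,\qquad(i,a)\in I:=\{1,\ldots,M\}\times\{1,2\}.
\]

\begin{proposition}\label{pr:Z}
These data satisfy the General Assumption of Section~\ref{sec:four} with $G=\fS_M$. Moreover:
\begin{enumerate}
\item $K_Z+\frac12D=\epsilon^*(K_{B'}+\frac12D')$.
\item $D$ is detected by a $G$-stable group with $2M$ generators.
\item $\delta$ is injective, and $H^0(Z,\coker\delta)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{le:disc}, $D'$ is reduced with simple normal crossings outside $P$. At $p\in P$ it has $M$ smooth branches $t_i:=y_i-y_i(p)=0$, any $k$ of which are transverse. So at most $k-1$ of their strict transforms pass through a given point $q\in E$ over $p$. We may assume that their indices are among $2,\ldots,k$. Then
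\begin{equation}\label{eq:chart}
t_1,\quad t_2/t_1,\quad\ldots,\quad t_k/t_1
\end{equation}
are local coordinates at $q$, and the components of $D$ through $q$ are defined by those of them which vanish at $q$. Thus $(Z,D)$ is an snc pair. Each divisor $y_i^*(S)$ on $B'$ is smooth, so the General Assumption holds with $D^{(1)}=E$ and $D^{(2)}=D-E$.

(1) We have
\begin{equation}\label{eq:crepant}
K_Z+\tfrac12D=\epsilon^*(K_{B'}+\tfrac12D')+\big(k-1-\tfrac M2+\tfrac12\big)E,
\end{equation}
and the last coefficient is zero.

(2) Let $h(z)=\prod_{c\in S\setminus\{0,\infty\}}(z-c)$, and let $\sU$ be generated by the $y_i$ and the $h(y_i)$. At a point where $y_i=c\in S$, one of $y_i$, $1/y_i$, $h(y_i)$ is a local equation of $y_i^*(c)$. In view of \eqref{eq:chart}, the group $\sU$ detects $D$.

(3) The map $\delta$ is the composition of
\[
\delta_0\colon\Theta_Z(-\log D)\longrightarrow\bigoplus_iy_i^*\Theta_{\PP^1}(-S)
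\]
with the pullbacks of the inclusion in \eqref{eq:two}. We claim that $\delta_0$ is injective on the fibres outside a finite set. Indeed, at $q\in E$ the forms $dt_1/t_1,\ldots,dt_k/t_k$ are a basis of $\Omega^1_Z(\log D)$, by \eqref{eq:chart}. At a point outside $E$ where $\psi$ is an immersion, the $y_i$ with values in $S$ can be completed by other $y_i$ to a system of coordinates. In both cases the dual of $\delta_0$ is surjective.

Hence $\delta$ is injective, $\sN_0=\coker\delta_0$ is torsion-free, and there is an exact sequence
\[
0\to\sN_0\to\coker\delta\to\bigoplus_iy_i^*\Oh(-1)\to0.
\]
The last term has no sections, so it remains to show that $H^0(Z,\sN_0)=0$.

The inclusion $\Theta_{\PP^1}(-S)\subset\Theta_{\PP^1}$ induces a map $\sN_0\to\epsilon^*\sN$ which is an isomorphism outside $D$. This map vanishes along $E$, because every $y_i$ maps $E$ into $S$. The sheaf $\sN$ is locally free near $P$, so $H^0(Z,\epsilon^*\sN)=H^0(B',\sN)$. A section of $\sN_0$ thus gives a section of $\sN$ which vanishes on $P$, and this is zero by Lemma~\ref{le:points}(3). The original section then vanishes outside $D$, hence everywhere.
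\end{proof}

\begin{proof}[Proof of Theorem A]
If $X$ is rigid, then it has a model over a number field by \cite[Theorem~1]{Sh68}. The canonical ring commutes with field extensions, so (2) implies (1). For $k=1$, the converse follows from Theorem B, with $n_1=3$.

Let $k\geq2$, and let $B$ be defined over $\Qb$. Apply Theorem~\ref{th:W} to the data of Proposition~\ref{pr:Z}. We obtain an snc pair $(W,D_W)$ of dimension $k+2M$ with a faithful action of $\fS_M$, such that
\[
H^1(W,\Theta_W(-\log D_W))=0.
\]
The divisor $D_W$ is detected by an $\fS_M$-stable group with $8M$ generators. By Theorem~\ref{th:W}(1) and Proposition~\ref{pr:Z}(1), the class $K_W+\frac12D_W$ is the pullback of
\[
L'=K_{B'}+\tfrac12\big(|S|+\deg\beta_1+\deg\beta_2\big)\sum_iy_i^*\Oh(1).
\]
This class is $\fS_M$-invariant, and it is ample by \eqref{eq:ample}. Taking norms, we see that $L'$ is $\QQ$-linearly equivalent to the pullback of an ample $\QQ$-divisor $L$ on $B$.

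Lemma~\ref{le:kummer} now gives a manifold $Y$ with a rigid action of a group $\Gamma$ of order at most $2^{8M}M!$, such that $Y/\Gamma=W/\fS_M$ and $K_Y$ is $\QQ$-linearly equivalent to the pullback of $L$. Put
\[
n_k=k+2M+\max\{d(\Gamma')\mid\Gamma'\text{ a group of order at most }2^{8M}M!\}.
\]
This number depends only on $k$. For $n\geq n_k$, choose $F$ of dimension $n-k-2M$ as in Proposition~\ref{pr:F}. By Corollary~\ref{co:free},
\[
X=(Y\times F)/\Gamma
\]
is a rigid manifold of dimension $n$.

Let $g\colon X\to B$ be the composition of $X\to Y/\Gamma$ and $W/\fS_M\to B$. The fibres of the first map are images of $F$, and those of the second are images of fibres of $W\to B'$. So $g$ has connected fibres. The divisors $K_X$ and $g^*L$ become $\QQ$-linearly equivalent on $Y\times F$, and taking norms gives $K_X\sim_\QQ g^*L$. Therefore $K_X$ is semiample and $X_{can}\simeq B$.
\end{proof}

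\begin{corollary}
Let $k\geq1$ and $n\geq n_k$. The group $\Gal(\Qb/\QQ)$ acts faithfully on the isomorphism classes of rigid minimal $n$-folds of Kodaira dimension $k$. The rational cohomology of every smooth projective $k$-fold over $\Qb$ is a Hodge substructure of the cohomology of such an $n$-fold.
\end{corollary}

\begin{proof}
Given $\sigma\neq1$, choose an elliptic curve $E$ over $\Qb$ with $\sigma(j(E))\neq j(E)$, and let $X_{can}\simeq E\times\PP^{k-1}$. Then $X$ and $X^\sigma$ have non-isomorphic canonical models. The second assertion holds because the surjection $X\to X_{can}$ is injective on rational cohomology.
\end{proof}

\begin{openprob}
For $k\geq2$, our value of $n_k$ is very large, because of the factor $F$. What is the smallest possible value? Can one also achieve $\pi_1(X)\simeq\pi_1(B)$, as in Theorem B?
\end{openprob}

\section{Proof of Theorem~\ref{th:W}}\label{sec:proof}

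We first separate the four sections for each function $u_\alpha$, and then resolve the fibre product. Resolutions of products of semistable families are well known, see \cite{Ha01}. We give the details because we need a projective and equivariant one. The components of $D$ are denoted by $D_j$, and $t_j$ is a local equation of $D_j$.

\begin{lemma}\label{le:one}
There are birational morphisms of manifolds $W_\alpha\to Z\times\PP^1$, which are isomorphisms over $Z\setminus D$ and are permuted by $G$, such that $f_\alpha\colon W_\alpha\to Z$ is a flat family of curves with the following properties. We write $\omega_\alpha=\omega_{W_\alpha/Z}$.
\begin{enumerate}
\item The sections $0,1,\infty,u_\alpha$ lift to disjoint sections in the smooth locus of $f_\alpha$. If $\Sigma_\alpha$ is their sum, then $\omega_\alpha^{2}(\Sigma_\alpha)$ is the pullback of the corresponding bundle on $Z\times\PP^1$. In particular, $\omega_\alpha^{2}(\Sigma_\alpha)\simeq f_\alpha^*H_\alpha$.
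\item $f_\alpha^*D_j$ is a sum of distinct prime divisors $V^\alpha_{j,0},\ldots,V^\alpha_{j,a}$, numbered compatibly with $G$, where $a$ is the multiplicity of $D_j$ in $u_\alpha^*\Delta$.
\item Near a point where $f_\alpha$ is not smooth, $W_\alpha$ is given in $Z\times\mathbb A^2$ by an equation $\xi_\alpha\eta_\alpha=t_j$. Here $\eta_\alpha$ and $\xi_\alpha$ are local equations of $V^\alpha_{j,l}$ and $V^\alpha_{j,l+1}$, for some $j$ and $l$.
\item Up to units, $\xi_\alpha$, $\eta_\alpha$ and the local equations of $\Sigma_\alpha$ are Laurent monomials in the $t_j$ and in $x_\alpha$, $x_\alpha-1$, $x_\alpha-u_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=u_\alpha$. For $c\in\Delta$, the section $u$ meets the section $c$ along the divisor $u^*(c)$. Near a point of intersection there is a fibre coordinate $x$ in which these sections are $x=0$ and $x=v$, where $v$ is a function on $Z$. We take $(x,v)=(x_\alpha-c,u-c)$ for $c=0,1$, and $(x,v)=(1/x_\alpha,1/u)$ for $c=\infty$.

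Let $D_j$ be a component of the intersection divisor, and blow up its image under the section $c$. Locally, the centre is $x=t_j=0$, and $t_j$ divides $v$. The first chart is again a trivial family, with fibre coordinate $x'=x/t_j$. It contains the strict transforms $x'=0$ and $x'=v/t_j$ of the two sections. The second chart is $\xi\eta=t_j$, where $\xi=x$ defines the exceptional divisor and $\eta=t_j/x$ defines the strict transform of $t_j=0$. So the intersection divisor drops by $D_j$. The relative canonical divisor gains the exceptional divisor once, and the sum of the sections loses it twice.

Repeat this step until the sections are disjoint, treating first the components of $D^{(1)}$ and then those of $D^{(2)}$. The relevant components in one summand are disjoint, so their order does not matter, and the construction is compatible with $G$. Let $V^\alpha_{j,0}$ be the strict transform of $D_j\times\PP^1$, and number the exceptional divisors over $D_j$ in the order of their creation. All assertions can now be read off from the charts. For (4), note that $u$ is locally a unit times a Laurent monomial in the $t_j$.
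\end{proof}

Let $W'$ be the fibre product of the $W_\alpha$ over $Z$. It is flat over $Z$ with irreducible generic fibre. At a point of $W'$, group the indices $\alpha$ for which $f_\alpha$ is not smooth according to the index $j$ in Lemma~\ref{le:one}(3). This shows that $W'$ is, \'etale locally, the product of an affine space with varieties
\begin{equation}\label{eq:toric}
\xi_1\eta_1=\ldots=\xi_s\eta_s=t_j,
\end{equation}
one for each $j$ which occurs. These are normal toric varieties. Hence $W'$ is integral and has rational singularities.

Let $\mathcal I^\alpha_{j,l}$ be the ideal of the pullback to $W'$ of $V^\alpha_{j,0}+\ldots+V^\alpha_{j,l}$. We define $W$ as the blow-up of $W'$ in the product of all ideals
\[
\mathcal I^\alpha_{j,l}+\mathcal I^{\alpha'}_{j,l'},\qquad\alpha\neq\alpha'.
\]
It is projective, $G$ acts on it, and it has a birational morphism to $Z\times(\PP^1)^I$ which is an isomorphism over $Z\setminus D$. Let $p_\alpha\colon W\to W_\alpha$ be the projections.

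\begin{lemma}\label{le:res}
$(W,D_W)$ is an snc pair, and there is an exact sequence
\begin{equation}\label{eq:logseq}
0\to f^*\Omega^1_Z(\log D)\to\Omega^1_W(\log D_W)\to\bigoplus_\alpha p_\alpha^*\,\omega_\alpha(\Sigma_\alpha)\to0.
\end{equation}
\end{lemma}

\begin{proof}
Locally, $\mathcal I^\alpha_{j,l}$ is generated by $1$, $t_j$ or $\eta_\alpha$. So the non-principal ideals in the product are exactly the ideals $(\eta_\alpha,\eta_{\alpha'})$ for two indices in the same factor \eqref{eq:toric}. We may therefore treat these factors separately.

At each point of the blow-up, the functions $\eta_1,\ldots,\eta_s$ are totally ordered by divisibility. The chart on which $\eta_1\mid\eta_2\mid\cdots\mid\eta_s$ is obtained by adjoining the quotients $\eta_{l+1}/\eta_l$. Since $\xi_l=\xi_s\eta_s/\eta_l$, it is the affine space with coordinates
\begin{equation}\label{eq:coord}
\eta_1,\quad\eta_2/\eta_1,\quad\ldots,\quad\eta_s/\eta_{s-1},\quad\xi_s,
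\end{equation}
and $t_j$ is their product. So $W$ is smooth, and $f^*D$ is reduced with simple normal crossings. A divisor $\Sigma_\alpha$ passes only through points at which $f_\alpha$ is smooth, and there it is defined by a fibre coordinate of $W_\alpha$. Thus $(W,D_W)$ is an snc pair.

The logarithmic differentials of the functions \eqref{eq:coord} have the same span as $dt_j/t_j$ and $d\eta_1/\eta_1,\ldots,d\eta_s/\eta_s$. The form $d\eta_\alpha/\eta_\alpha$ generates $\omega_\alpha$ at a node. At a smooth point of $f_\alpha$ with fibre coordinate $x$, the sheaf $\omega_\alpha(\Sigma_\alpha)$ is generated by $dx$, or by $dx/x$ if $\Sigma_\alpha=\{x=0\}$. This gives \eqref{eq:logseq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:W}]
(1) Taking determinants in \eqref{eq:logseq} gives $\omega_{W/Z}\simeq\bigotimes_\alpha p_\alpha^*\omega_\alpha$. The assertion now follows from Lemma~\ref{le:one}(1) and Lemma~\ref{le:res}.

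(2) Since $W'$ has rational singularities and the $f_\alpha$ are flat, K\"unneth's formula gives
\begin{equation}\label{eq:kuenneth}
Rf_*\Big(\bigotimes_\alpha p_\alpha^*M_\alpha\Big)\simeq\bigotimes_\alpha Rf_{\alpha*}M_\alpha
\end{equation}
for line bundles $M_\alpha$ on $W_\alpha$, with the derived tensor product on the right. We have $Rf_{\alpha*}\Oh_{W_\alpha}=\Oh_Z$, and by duality $Rf_{\alpha*}\omega_\alpha=\Oh_Z[-1]$. Put
\[
T_\alpha=\omega_\alpha(\Sigma_\alpha)^{-1}\simeq\omega_\alpha\otimes f_\alpha^*H_\alpha^{-1},
\]
so that $Rf_{\alpha*}T_\alpha\simeq H_\alpha^{-1}[-1]$. Pushing forward the dual of \eqref{eq:logseq}, we obtain
\[
0\to f_*\Theta_W(-\log D_W)\to\Theta_Z(-\log D)\xrightarrow{(\kappa_\alpha)}\bigoplus_\alpha R^1f_{\alpha*}T_\alpha\to R^1f_*\Theta_W(-\log D_W)\to0.
\]
Over $Z\setminus D$, the map $\kappa_\alpha$ is the Kodaira--Spencer map of the family $(\PP^1;0,1,\infty,u_\alpha)$.

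We identify $\kappa_\alpha$ with $du_\alpha$. Consider first the case $(Z,D,u)=(\PP^1,\Delta,\mathrm{id})$, and call the resulting map $\kappa_0\colon\Theta_{\PP^1}(-\Delta)\to\mathcal R$. Both bundles have degree $-1$, and $\kappa_0\neq0$ because the cross-ratio varies. So $\kappa_0$ is an isomorphism. In general, $R^1f_{\alpha*}T_\alpha$ is dual to $f_{\alpha*}\omega_\alpha^2(\Sigma_\alpha)$. By Lemma~\ref{le:one}(1), this sheaf can be computed on $Z\times\PP^1$, where it commutes with base change. Hence $R^1f_{\alpha*}T_\alpha=u_\alpha^*\mathcal R$. By functoriality of the Kodaira--Spencer map, $\kappa_\alpha=u_\alpha^*\kappa_0\circ du_\alpha$ holds on $Z\setminus D$, and thus on $Z$.

If $\delta$ is injective, it follows that $f_*\Theta_W(-\log D_W)=0$ and $R^1f_*\Theta_W(-\log D_W)\simeq\coker\delta$. Leray's spectral sequence gives the assertion.

(3) By the dual of \eqref{eq:logseq}, the bundle in question has a filtration whose quotients are tensor products of a bundle pulled back from $Z$ with $\bigotimes_\alpha p_\alpha^*M_\alpha$. Here $M_\alpha=\omega_\alpha$, except for at most one index, where $M_\alpha=\omega_\alpha^2$. These bundles have negative degree on the general fibre, so each $Rf_{\alpha*}M_\alpha$ is concentrated in degree $1$. All but at most one of these complexes equal $\Oh_Z[-1]$. By \eqref{eq:kuenneth}, the direct images of the quotients are concentrated in degree $r\geq2$. Hence $H^1$ vanishes.

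(4) By \eqref{eq:coord} and Lemma~\ref{le:one}(4), the local equations of the components of $D_W$ are, up to units, Laurent monomials in the $t_j$ and the functions $x_\alpha$, $x_\alpha-1$, $x_\alpha-u_\alpha$. The $t_j$ are $\sU$-good by assumption.

(5) The fibre $f_\alpha^{-1}(z)$ is a chain of at least two smooth rational curves. Each end of the chain meets two of the four sections, and the other curves meet none. The components of the fibre of $W'$ are products of one curve from each chain. In the chart \eqref{eq:coord}, each coordinate hyperplane maps birationally onto a component
\[
\xi_1=\ldots=\xi_l=\eta_{l+1}=\ldots=\eta_s=0,\qquad 0\leq l\leq s.
\]
So every component of $f^{-1}(z)$ maps birationally onto one of these products, and the assertion follows.
\end{proof}

\end{document}
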